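\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\F}{\boldsymbol{\mathcal{F}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Np}{N_{\rm pair}}
\newcommand{\Nm}{N_{\rm meas}}

\begin{document}

\title{Two maps per pulsar: the spectrum of the Fisher matrix for anisotropies in the nanohertz gravitational-wave background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulsar timing arrays (PTAs) have begun to map the nanohertz gravitational-wave background (GWB). An array of $N$ pulsars provides $N(N-1)/2$ cross correlations, and this is the accepted limit on the number of components of the GWB intensity that they can measure. In this paper, we show that the usable number is far smaller. We bound the eigenvalues of the PTA Fisher matrix for arbitrary pulsar positions, noise levels and GWB amplitude. Let $F_*$ be the largest Fisher weight of a pulsar pair, which cannot exceed $9/8$ per frequency bin. We prove that at most $(2+o(1))N$ principal maps are measurable when $F_*\ll N/(\ln N)^5$. We also prove that the $k$-th eigenvalue is at most $CF_*N^2e^{-ck/N}$, with absolute constants $C$ and $c$, so that the number of measurable maps is always $O(N\ln(N+F_*))$. We then derive lower bounds for evenly spread arrays, which show that the factor 2 and the scale $k/N$ of the exponent are both optimal. The spectrum of such an array falls at index $(2+o(1))N$ by a factor of order at least $N/\ln N$ in the weak-signal limit, and at least $\sqrt N/(\ln N)^{3/2}$ at any signal strength. Lastly, we show that resolving all multipoles up to $\ell_{\max}$ requires a number of frequency bins exponential in $\ell_{\max}^2/N$, up to a power of $N$, even when the intensity is known to be positive.
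\end{abstract}

\maketitle

\section{Introduction}

Several pulsar timing arrays (PTAs) now report evidence for a nanohertz gravitational-wave background (GWB) \cite{evidence}. Its angular distribution may reveal its origin, and maps of its intensity are already being produced \cite{MeerKAT}. Anyone making such a map has to decide how many components of the sky the data can support.

Ali-Ha\"imoud, Smith and Mingarelli addressed this question with a Fisher formalism \cite{PaperI,ASM}. In Ref.~\cite{ASM} (hereafter ASM) they showed that the cross correlations of $N$ pulsars constrain at most $\Np=N(N-1)/2$ components, or equivalently multipoles up to $\ell_{\max}\sim N$. They introduced the eigenmaps of the Fisher matrix, which they called principal maps. They also noticed, for one array and in the weak-signal limit, that the noise of these maps rises exponentially with their index.

Later work has kept the count $\Np$. Ref.~\cite{Domcke} checked that the rank is generically $\Np$, and Ref.~\cite{Semenzato} studied the leakage caused by truncating the harmonic expansion. Refs.~\cite{Agarwal1,Agarwal2} determined which bases reproduce the $\Np$ principal maps. Numerical studies of specific arrays find that far fewer modes are well constrained \cite{MeerKAT,Agarwal1,Oliver}. Refs.~\cite{Hotinli,Depta,Cusin} estimated the errors on low multipoles at finite signal strength, and Ref.~\cite{Cusin} explained the role of the pulsar term as a source of noise. A smaller count, $N$ complex numbers per frequency, holds for phase-coherent maps of the strain \cite{Gair,Cornish}, and has been borrowed for intensity maps as the rule $\ell_{\max}\sim\sqrt N$ (see the discussion in Ref.~\cite{Agarwal1}). That argument does not bound intensity maps, whose response is bilinear in the pulsars. To our knowledge, no general bound linear in $N$ has been published for them.

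The aim of this paper is to replace the rank $\Np$ by sharp bounds on the number of principal maps that rise above the noise. We find that a PTA has at most about $2N$ good maps. The reason is that the response of a pair is smooth everywhere except at its two pulsars. Close to a pulsar, all $N-1$ pairs containing it respond to the same two patterns, $\cos2\phi$ and $\sin2\phi$, where $\phi$ is the azimuth around it. Further maps must be extracted from small differences between these responses, at a cost that becomes exponential.

We set up the Fisher matrix at arbitrary signal strength in Section \ref{sec:formalism}, and state our results in Section \ref{sec:results}. We prove the upper bounds, valid for every array, in Section \ref{sec:upper}, and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:applications} applies them to harmonic and pixel fits and to the frequentist test of ASM. We conclude in Section \ref{sec:conclusions}. A geometric lemma is proved in Appendix \ref{app:cells}. All our results are analytic.

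\section{Basic conventions and formalism} \label{sec:formalism}

\subsection{Maps and pairwise response}

We denote by $x$ the unit vector pointing to a source, and by $p,q$ the directions of the $N\ge2$ pulsars. Distances $|x-p|$ are chordal, and a cap is a closed ball for this distance. A map is a real function on the sky. We use the dot product $A\cdot B=\int AB\,d^2x/4\pi$ and the associated norm $\|A\|$. The pairwise timing response function of Refs.~\cite{PaperI,ASM} can be written
\beq
\gamma_{pq}(x)=(1+p\cdot x)(1+q\cdot x)\cos2\psi, \label{eq:gamma}
\eeq
where $\psi$ is the angle at $x$ between the arcs leading to $p$ and $q$.

The letters $C,c$ denote positive constants that may change from line to line. They are absolute in statements about arbitrary arrays. Elsewhere they may depend on the parameters $\delta$ and $\epsilon$ introduced below.

We will use two elementary facts. First, if points are at least $t$ apart, a cap of radius $R\ge t$ holds at most $CR^2/t^2$ of them. Sums of $(t/\textrm{distance})^3$ from one of these points to the others are therefore bounded. Second, the operator norm of a symmetric matrix with nonnegative entries is at most its largest row sum (the Schur test).

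\subsection{Fisher matrix at arbitrary signal strength}

We consider a Gaussian, unpolarized GWB with spectrum $S_f$ and frequency-independent angular distribution $P$. As in ASM, pulsar terms are uncorrelated between pulsars. The residuals in the bins $f=1,\dots,n_f$ are independent circular complex Gaussian vectors, with covariance
\beq
(\K_f)_{pq}=\delta_{pq}\sigma_{pf}^2+S_f(1+\delta_{pq})\,\gamma_{pq}\cdot P. \label{eq:model}
\eeq
We take the noise $\sigma_{pf}^2$ to be known, which can only increase the information. For $P=1+A$, the Fisher matrix at isotropy is given by
\beq
A\cdot\F\cdot A=\sum_fS_f^2\,\tr\big[(\K_f^{-1}\Gamma_A)^2\big],\qquad (\Gamma_A)_{pq}\equiv(1+\delta_{pq})\,\gamma_{pq}\cdot A, \label{eq:fisher}
\eeq
with $\K_f$ evaluated at $P=1$. We denote its eigenvalues by $\lambda_1\ge\lambda_2\ge\dots$. A fluctuation of unit rms along the $k$-th principal map has squared signal-to-noise ratio $\lambda_k$. We define the number of measurable maps as
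\beq
\Nm\equiv\#\{k:\lambda_k\ge1\}.
\eeq
Any other fixed threshold would only change our constants.

At isotropy, $\K_f=\mathsf D_f+S_f\Hm$. Here $\Hm_{pq}=\gamma_{pq}\cdot1$ is the positive semidefinite Hellings and Downs matrix of the Earth terms, and $\mathsf D_f$ is diagonal with entries $\sigma_{pf}^2+4S_f/3$. We define
\beq
s_{pf}\equiv\frac{S_f}{\sigma_{pf}^2+4S_f/3}\le\frac34,\qquad F_*\equiv2\max_p\sum_fs_{pf}^2\le\frac98n_f. \label{eq:Fstar}
\eeq
Because of the pulsar term, the last inequality holds even for noiseless pulsars.

For symmetric $\Gamma$, the quantity $\tr[(X\Gamma)^2]$ increases with the positive matrix $X$. Since $\K_f^{-1}\le\mathsf D_f^{-1}$, we obtain
\beq
A\cdot\F\cdot A\le F_*\sum_{p<q}(\gamma_{pq}\cdot A)^2+2F_*\sum_p(\gamma_{pp}\cdot A)^2. \label{eq:dom}
\eeq
In particular $\tr\,\F\le CF_*N^2$. The last sum has rank at most 9, because $\gamma_{pp}=(1+p\cdot x)^2$ only contains multipoles $\ell\le2$ \cite{ASM}. The weak-signal matrix of ASM, $\sum_{p<q}\mathcal F_{pq}\,\gamma_{pq}\otimes\gamma_{pq}$, also satisfies Eq.~\eqref{eq:dom}, with $F_*=\max\mathcal F_{pq}$. Our upper bounds use nothing else, so they apply to both matrices.

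\subsection{Rational form of the response}

The stereographic chart centered at a point $x_0$ assigns the coordinate $z=\tan(\vartheta/2)e^{i\phi}$ to the direction with polar angles $(\vartheta,\phi)$ about $x_0$. Let the source and the pulsar $p$ have coordinates $z$ and $a$. The rotation that brings the source to the origin sends $a$ to $a'=(a-z)/(1+\bar za)$. Eq.~\eqref{eq:gamma} therefore reads $\gamma_{pq}=\Real(r_p\bar r_q)$, with
\beq
r_p\equiv(1+p\cdot x)\,\frac{\overline{a'}}{a'}=\frac{2(1+a\bar z)^2}{(1+|a|^2)(1+|z|^2)}\,\frac{\bar z-\bar a}{z-a}. \label{eq:r}
\eeq
We have $|r_p|\le2$. A change of chart multiplies all the $r_p(x)$ by one common phase, so we may choose the chart separately in each region of the sky.

Let us treat $z$ and $\bar z$ as independent variables in Eq.~\eqref{eq:r}. When both have modulus at most $\frac12\min(|a|,1)$, the function $r_p$ is holomorphic and bounded by 10. The same holds with the roles of $z$ and $a$ exchanged. Cauchy's estimates then give the following statement.

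\emph{Smoothness property.} Suppose that $p$ and $q$ are at distance at least $d\ge8\rho$ from $x_0$. On the cap of radius $\rho$ about $x_0$, the functions $r_p$ and $\gamma_{pq}$ differ from their Taylor polynomials of degree $m$ in $(z,\bar z)$ by at most
\beq
200\,(4\rho/d)^{m+1}. \label{eq:smooth}
\eeq
The same bound holds for $r_p(x)$ as a function of $p$ in the cap, when $|x-x_0|\ge d$.

\section{Number of measurable principal maps} \label{sec:results}

\subsection{Arbitrary arrays}

\textbf{Result 1.} \emph{For any pulsar directions, noise levels and GWB spectrum,}
\begin{align}
\lambda_{2N+j}&\le CF_*\frac{N^2(\ln N)^5}{j^3},&&1\le j\le N, \label{eq:drop}\\
\lambda_k&\le CF_*N^2e^{-ck/N},&&k\ge1. \label{eq:tail}
\end{align}
\emph{If the pulsars are at least $\delta/\sqrt N$ apart, $(\ln N)^5$ can be replaced by $\ln N$ in Eq.~\eqref{eq:drop}.}

It follows that every array satisfies
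\beq
\Nm\le(2+o(1))N\quad\textrm{if }F_*\ll\frac N{(\ln N)^5},\qquad\qquad\Nm\le CN\ln(N+F_*)\quad\textrm{always}. \label{eq:count-upper}
\eeq
Here $X\ll Y$ means $X/Y\to0$ as $N\to\infty$. By Eq.~\eqref{eq:Fstar}, the first case covers any array with $n_f\ll N/(\ln N)^5$, however precise its timing. Measuring a fixed fraction of the $\Np$ principal maps would take a number of frequency bins exponential in $N$.

\subsection{Regular arrays}

We call an array \emph{regular}, with parameter $\delta\in(0,1)$, if
\begin{enumerate}
\item[(i)] its pulsars are at least $\delta/\sqrt N$ apart;
\item[(ii)] every direction is within $1/(\delta\sqrt N)$ of a pulsar;
\item[(iii)] there is an $s\in(0,3/4]$ such that $\delta s\le s_{pf}\le s$ for all $p,f$.
\end{enumerate}
The parameter $s$ measures the strength of the signal. For the weak-signal matrix of ASM, we replace (iii) by $\mathcal F_{pq}\ge\delta F_*$ and set $s=0$ in the formulas below.

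\textbf{Result 2.} \emph{Fix $\delta,\epsilon\in(0,1)$. Every regular array with $N$ large enough satisfies}
\begin{align}
\lambda_k&\ge\frac{cF_*}{\sqrt{1+sN\ln N}},&&k\le(2-\epsilon)N, \label{eq:plateau}\\
\lambda_k&\ge\frac{cF_*}{N(1+sN)^2}\,e^{-Ck/N},&&k\le cN^2. \label{eq:tail-lower}
\end{align}

Comparing Eqs.~\eqref{eq:drop} and \eqref{eq:plateau}, we see that the spectrum of a regular array has a step at index $2N$:
\beq
\frac{\lambda_{\lfloor(2-\epsilon)N\rfloor}}{\lambda_{\lceil(2+\epsilon)N\rceil}}\ge\frac{cN}{\ln N\,\sqrt{1+sN\ln N}}. \label{eq:step}
\eeq
This ratio is at least $cN/\ln N$ in the weak-signal limit, and at least $c\sqrt N/(\ln N)^{3/2}$ at any signal strength. In the weak-signal limit, the eigenvalue after the step lies between $cF_*/N$ and $CF_*\ln N/N$.

The two results also determine the number of measurable maps of a regular array in two regimes:
\begin{align}
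&\Nm=(2+o(1))N,&&\textrm{if }\sqrt{1+sN\ln N}\ll F_*\ll N/\ln N, \label{eq:count1}\\
&cN\ln F_*\le\Nm\le CN\ln F_*,&&\textrm{if }N^4\le F_*\le e^N. \label{eq:count2}
\end{align}
Thus the factor 2 in Eq.~\eqref{eq:count-upper} cannot be lowered, and the logarithm cannot be removed. Across the range \eqref{eq:count1}, more data sharpen the same $2N$ maps and add only $o(N)$ new ones.

\section{Upper bounds for an arbitrary array} \label{sec:upper}

\subsection{General approach}

Let $U$ be a space of maps of dimension at most $D$. The sum of the eigenvalues of $\sum_{p<q}\gamma_{pq}\otimes\gamma_{pq}$ beyond the first $D$ is at most the trace of this matrix on the orthogonal complement of $U$. Together with Eq.~\eqref{eq:dom}, this gives
\beq
\lambda_{D+9+i}\le\frac{F_*}{i}\sum_{p<q}\dist(\gamma_{pq},U)^2,\qquad i\ge1. \label{eq:U}
\eeq
We therefore look for a small space that approximates all the response functions. We build it from local expansions of the kernel $1/(z-a)$, as in the fast multipole method \cite{FMM}. To allow for arbitrarily clustered pulsars, we need the following partition, constructed in Appendix \ref{app:cells}.

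\emph{Partition lemma.} Let $n\ge1$ be an integer and $0<h\le1/2$. Apart from finitely many points, the sky can be split into at most $C(N/n+h^{-2})$ cells with the following properties. Each cell lies in a ring $t_-<|x-x_0|\le t_+$, with $0\le t_-<t_+\le2h$. The wider ring $t_-/2<|x-x_0|<2t_+$ holds at most $Cn$ pulsars.

We call the pulsars of the wider ring \emph{near} the cell. Given an integer $m\ge1$, we define on each cell, in the chart centered at its $x_0$,
\beq
\chi_p\equiv\begin{cases}(z/a)^m&\textrm{if }|p-x_0|\ge2t_+,\\ (a/z)^m&\textrm{if }|p-x_0|\le t_-/2,\\ 1&\textrm{if $p$ is near,}\end{cases}
\qquad u_p\equiv(1-\chi_p)r_p,\qquad e_p\equiv\chi_pr_p.
\eeq
The ratio $|z|/|x-x_0|$ increases with distance from $x_0$. Hence $|\chi_p|\le2^{-m}$ unless $p$ is near. The factor $1-\chi_p$ cancels the pole of Eq.~\eqref{eq:r}, so that on each cell all the $u_p$ belong to the complex space
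\beq
E=\mathrm{span}\left\{\frac{z^j\bar z^i}{1+|z|^2}:\ -m\le j<m,\ 0\le i\le3\right\},\qquad\dim E\le8m.
\eeq
Finally, if a complex space of functions has dimension $v$, the products $\Real(u\bar u')$ of its elements span a real space of dimension at most $v^2$.

\subsection{The exponential tail}

Take $n=m\le N$ and $h=1/2$. On each cell, enlarge $E$ by the $r_p$ of the near pulsars. The enlarged space has dimension at most $Cm$, and approximates every $r_p$ to within $2^{1-m}$ on the cell.

Let $U$ consist of the maps that are, on each cell, real combinations of products from this space. Its dimension is at most $C(N/m+1)m^2\le C_1Nm$, for an integer constant $C_1$. Every $\gamma_{pq}$ is within $C2^{-m}$ of $U$ at each point. Eq.~\eqref{eq:U} then gives
\beq
\lambda_{C_1Nm+10}\le CF_*N^2\,4^{-m}.
\eeq
This also holds for $m>N$, where the eigenvalue vanishes because $\F$ has rank at most $\Np+9$. With $\lambda_1\le CF_*N^2$, we obtain Eq.~\eqref{eq:tail}.

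\subsection{The step at index $2N$} \label{sec:step}

We now use fewer cells than pulsars. Take $N^{-1/2}\le h\le1/2$, $n=\lceil Nh^2\rceil$ and $m=\lceil\log_2N\rceil$, so that there are at most $C/h^2$ cells. Define
\beq
\beta_p(x)\equiv|\chi_p(x)|\,\big(1+|x-p|/h\big).
\eeq
A near pulsar is within $6h$ of $x$, so it has $\beta_p\le7$. All other pulsars have $\beta_p\le3/(Nh)$. Therefore, at every point,
\beq
\beta_p\le C,\qquad\sum_p\beta_p^2\le CNh^2. \label{eq:beta}
\eeq

If the pulsars are at least $\delta/\sqrt N$ apart, we can achieve Eq.~\eqref{eq:beta} with $m=3$. To do so, take the cells from a covering by $C/h^2$ caps of radius $h$, with $t_-=0$ and $t_+=h$. Then $\beta_p\le C(1+|x-p|/h)^{-2}$, and the sum over pulsars follows from the separation. The rest of the argument is the same in both cases.

Since $r_p=u_p+e_p$, we have
\beq
\gamma_{pq}=\Real(u_p\bar u_q)+\Real(e_p\bar r_q)+\Real(e_q\bar r_p)-\Real(e_p\bar e_q). \label{eq:split}
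\eeq
We evaluate the second term, on the whole sky, in the chart centered at $p$. In that chart,
\beq
|r_q(x)-r_q(p)|\le C\min\left(1,\frac{|x-p|}{|x-q|}\right)\le C\left(1+\frac{|x-p|}h\right)\omega_q(x),\qquad\omega_q\equiv\min\left(1,\frac h{|x-q|}\right).
\eeq
The first inequality is Eq.~\eqref{eq:smooth} at degree zero when $|x-p|\le|x-q|/20$, and follows from $|r_q|\le2$ otherwise. Replacing $r_q(x)$ by the constant $r_q(p)$ thus changes the second term by at most $C\beta_p\omega_q$. After this replacement, the term is a combination of the two maps $\Real\,e_p$ and $\mathrm{Im}\,e_p$, \emph{which do not depend on $q$}.

The third term is treated in the same way. The fourth is at most $C\beta_p\omega_q$, because $\beta_q\le C$ implies $|\chi_q|\le C\omega_q$.

Let $U$ be spanned by the $2N$ maps $\Real\,e_p$, $\mathrm{Im}\,e_p$ and by the products from $E$ on each cell. Its dimension is at most $2N+C_2m^2/h^2$, where we may take $C_2\ge64$. Using Eq.~\eqref{eq:beta} and $\|\omega_q\|^2\le Ch^2\ln(2/h)$, we find
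\beq
\sum_{p<q}\dist(\gamma_{pq},U)^2\le C\sum_q\int\frac{d^2x}{4\pi}\,\omega_q^2\sum_p\beta_p^2\le CN^2h^4\ln N. \label{eq:residual}
\eeq
For $16C_2m^2\le j\le N$, we choose $h^2=4C_2m^2/j$. The dimension of $U$, plus 9, is then at most $2N+j/2$, and Eq.~\eqref{eq:U} gives
\beq
\lambda_{2N+j}\le CF_*\frac{N^2m^4\ln N}{j^3}.
\eeq
For smaller $j$, this inequality follows from $\lambda_{2N}\le\tr\,\F/(2N)\le CF_*N$. Inserting the two values of $m$ completes the proof of Result 1.

\section{Lower bounds for a regular array} \label{sec:lower}

\subsection{General approach}

Set $\K\equiv\mathsf I+s\Hm$. Condition (iii) gives $\K_f\le S_f\K/(\delta s)$ and $F_*\le2n_fs^2$. Hence
\beq
A\cdot\F\cdot A\ge cF_*\,\tr\big[(\K^{-1}\Gamma_A)^2\big].
\eeq
Let $W$ be a real symmetric matrix with zero diagonal, and define the map
\beq
T_W\equiv\sum_{p\ne q}W_{pq}\gamma_{pq}.
\eeq
Then $T_W\cdot A=\tr(W\Gamma_A)$, and the Cauchy-Schwarz inequality gives
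\beq
A\cdot\F\cdot A\ge cF_*\,\frac{(T_W\cdot A)^2}{\tr(W\K W\K)}.
\eeq
For the weak-signal matrix, this follows directly from the same inequality with $\K=\mathsf I$. We now take $A=T_W$ and apply the min-max principle. For any $B>0$,
\beq
\|T_W\|^2\ge B\,\tr(W\K W\K)\ \textrm{ on a $k$-dimensional space of matrices }W\quad\Longrightarrow\quad\lambda_k\ge cF_*B. \label{eq:principle}
\eeq
To bound $\|T_W\|$ from below, we will show that on many small caps $T_W$ is far from every polynomial of a given degree. Conditions (i) and (ii) imply that a cap of radius $R\in[2/(\delta\sqrt N),2]$ holds between $cNR^2$ and $CNR^2$ pulsars.

\subsection{Two maps per pulsar}

\subsubsection{Choice of weights}

We correlate most of the pulsars with a small set of reference pulsars. The weights are chosen to cancel the large-scale part of the Earth terms, which would otherwise dominate the variance. We work on the scale
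\beq
R\equiv R_0\,(1+sN\ln N)^{-1/4}.
\eeq
Up to the logarithm, for a strong signal this is the scale below which pulsar terms dominate Earth terms \cite{Cusin}. We will fix a large constant $L$, then a small $R_0$, a small $\eta$ and a small $\theta$, in this order.

Let $x_1,\dots,x_J$ be a maximal set of points at least $R$ apart, so that $J\le C/R^2=o(N)$. Assign each pulsar to its closest $x_j$. This defines patches of radius at most $R$, each with at most $CNR^2$ pulsars.

For each $j$, take the three points at distance $LR$ from $x_j$ with azimuths $l\pi/3$, $l=0,1,2$. Within distance $R$ of each of them, pick a group $\mathcal B_{jl}$ of $\nu\equiv\lfloor\eta NR^2\rfloor$ pulsars. We call these pulsars \emph{references}, and all others \emph{targets}. For small $\eta$ the groups exist and there are at most $\epsilon N/4$ references. Each reference belongs to at most $C$ groups.

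For $l=1,2$, let $v_{jl}$ be the vector equal to $+1$ on $\mathcal B_{jl}$, to $-1$ on $\mathcal B_{j0}$, and to zero elsewhere. Let $y_{jl}$ be a real vector supported on the targets of patch $j$. We require it to be orthogonal to the six real polynomials of degree at most 2 in the pulsar coordinate, in the chart centered at $x_j$. We set
\beq
W=\sum_{j=1}^J\sum_{l=1,2}\big(y_{jl}v_{jl}^{\rm T}+v_{jl}y_{jl}^{\rm T}\big).
\eeq
Each target $p$ carries two coefficients, $y_p=(y_{p1},y_{p2})$, and we write $|y|^2=\sum_p|y_p|^2$. The admissible $y$ form a space of dimension at least $2(1-\epsilon/4)N-12J\ge(2-\epsilon)N$.

\subsubsection{Variance}

Any real vector $\xi$ satisfies $\xi^{\rm T}\Hm\xi=\|\sum_p\xi_pr_p\|^2$. Suppose that $\xi=\sum_j\xi_j$, where $\xi_j$ is supported on patch $j$ and obeys the six moment conditions. Eq.~\eqref{eq:smooth}, applied in the pulsar variable, gives
\beq
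\Big|\sum_p\xi_pr_p(x)\Big|\le C\sum_j\|\xi_j\|_1\,\Psi_j(x),\qquad\Psi_j\equiv\big(1+|x-x_j|/R\big)^{-3}.
\eeq
We have $\sum_j\Psi_j\le C$, $\int\Psi_j\le CR^2$ and $\|\xi_j\|_1^2\le CNR^2|\xi_j|^2$. The Cauchy-Schwarz inequality then yields
\beq
\xi^{\rm T}\K\xi\le(1+CsNR^4)|\xi|^2\le C|\xi|^2. \label{eq:xiK}
\eeq
The entries of $v_{jl}$ sum to zero. Eq.~\eqref{eq:smooth} at degree zero therefore bounds the function $G_{jl}\equiv\sum_q(v_{jl})_qr_q$ by $C\nu\min(1,R/|x-x_j|)$, and
\beq
v_{jl}^{\rm T}\K v_{jl}\le2\nu+Cs\nu^2R^2\ln N\le C\nu. \label{eq:vK}
\eeq
Now $\tr(W\K W\K)$ is the squared Frobenius norm of $\K^{1/2}W\K^{1/2}$. This matrix is the sum of the two matrices $\K^{1/2}\sum_jy_{jl}(\K^{1/2}v_{jl})^{\rm T}$ and their transposes. Each column of these two matrices has the form $\K^{1/2}\xi$, with $\xi$ as in Eq.~\eqref{eq:xiK}. Summing over columns, we obtain
\beq
\tr(W\K W\K)\le C\sum_{j,l}|y_{jl}|^2\,v_{jl}^{\rm T}\K v_{jl}\le C\nu|y|^2. \label{eq:variance}
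\eeq

\subsubsection{Signal}

We can write $T_W=2\sum_p\Real(r_p\bar g_p)$. The sum runs over targets, and $g_p\equiv\sum_ly_{pl}G_{jl}$ for $p$ in patch $j$. In the chart centered at $x_j$, Eq.~\eqref{eq:r} gives
\beq
G_{jl}(p)=2\nu\left[e^{-2\pi il/3}-1+O(1/L+L^2R^2)\right].
\eeq
The leading terms for $l=1,2$ are linearly independent over the reals. For large $L$ and small $R_0$ we thus have $|g_p(p)|\ge c\nu|y_p|$.

Consider the disjoint caps of radius $\rho=\theta/\sqrt N$ about the targets, with $\theta\le\delta/8$. In the chart centered at a target $p$, we have $r_p=2e^{-2i\phi}/(1+|z|^2)$. On its cap, $g_p=g_p(p)+O(\nu|y_p|\rho/R)$, and $\rho/R\to0$ as $N\to\infty$. On the unit disk, $\cos(2\phi-\phi_0)$ is at a positive rms distance from the quadratic polynomials, and this distance does not depend on $\phi_0$. The term $2\Real(r_p\bar g_p)$ is therefore at rms distance at least $c_1\nu|y_p|$ from the quadratics on its cap, with $c_1$ independent of $\theta$.

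The other terms of $T_W$ only involve pairs that do not contain $p$. By Eq.~\eqref{eq:smooth}, their sum is within
\beq
\Delta_p\equiv C\sum_{q\ne p}\left(\frac\rho{|p-q|}\right)^3t_q
\eeq
of a quadratic on the cap. For a target $q$, the weight is $t_q=\nu|y_q|$. For a reference $q$, it is the sum of $|y_{p'}|$ over the targets $p'$ of all patches that use $q$. These weights satisfy
\beq
\sum_qt_q^2\le\nu^2|y|^2+C\nu NR^2|y|^2\le C\nu^2|y|^2/\eta.
\eeq
By condition (i) and the Schur test, $\sum_p\Delta_p^2\le C\theta^6\nu^2|y|^2/\eta$. We choose $\theta$ so that this is at most $c_1^2\nu^2|y|^2/4$. Summing over the caps, we get
\beq
\|T_W\|^2\ge c\rho^2\nu^2|y|^2\ge c\,\nu^2|y|^2/N.
\eeq
Together with Eq.~\eqref{eq:variance}, this establishes Eq.~\eqref{eq:principle} with $B=c\nu/N\ge cR^2$, which proves Eq.~\eqref{eq:plateau}.

\subsection{The exponential tail}

\subsubsection{A single cluster}

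Let $m\ge2$ and $\rho=C_3\sqrt{m/N}\le1/4$, where $C_3$ is large enough that every cap of radius $\rho$ holds $m$ pulsars. Pick $m$ pulsars in one such cap, and let $w$ be a weight matrix supported on their pairs, with Frobenius norm $|w|$. We claim that, for every polynomial $u(z,\bar z)$ of degree at most $m$,
\beq
|w|\le e^{C_4m}\,\langle T_w+u\rangle, \label{eq:local}
\eeq
where $\langle\cdot\rangle$ is the rms over the cap and $C_4$ only depends on $\delta$.

To prove this, rescale the chart as $\zeta=z/\rho'$, with $\rho'\le1/4$, so that the cap is the unit disk. Denote by $\alpha=a/\rho'$ the rescaled pulsar coordinates, and let $Q(\zeta)=\prod_\alpha(\zeta-\alpha)$. Since $w$ is symmetric, $T_w=\sum_{p\neq q}w_{pq}r_p\bar r_q$. By Eq.~\eqref{eq:r},
\beq
\Phi(\zeta,\bar\zeta)\equiv(1+|z|^2)^2|Q(\zeta)|^2\,(T_w+u)
\eeq
is a polynomial of degree at most $3m+4$. Its rms on the unit disk is at most $e^{Cm}\langle T_w+u\rangle$. Expanding it in Legendre polynomials on the inscribed square, we see that $|\Phi|\le e^{Cm}\langle T_w+u\rangle$ whenever its two arguments, taken as independent, have modulus at most 1.

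Let two of the pulsars, $p$ and $q$, have coordinates $a=\rho'\alpha$ and $b=\rho'\beta$. At the point $(\alpha,\bar\beta)$, the zeros of $Q$ and $\bar Q$ remove every term except the one containing $r_p\bar r_q$:
\beq
\Phi(\alpha,\bar\beta)=-4w_{pq}\,\frac{(1+a\bar b)^4\,|\alpha-\beta|^2}{(1+|a|^2)(1+|b|^2)}\,Q'(\alpha)\,\overline{Q'(\beta)}.
\eeq
By condition (i), the $i$-th nearest neighbor of $\alpha$ is at distance at least $c\sqrt{i/m}$. Hence $|\alpha-\beta|^2\ge c/m$, and
\beq
|Q'(\alpha)|\ge\prod_{i=1}^{m-1}c\sqrt{i/m}\ge e^{-Cm}.
\eeq
Since $|1+a\bar b|\ge1/2$, each $|w_{pq}|$ is at most $e^{Cm}\langle T_w+u\rangle$. This proves Eq.~\eqref{eq:local}.

\subsubsection{Many clusters}

Place such clusters about a maximal set of points $x_j$ at least $L'\rho$ apart, with $L'\ge16$. Let $W=\sum_jw_j$, with $w_j$ supported on cluster $j$. By Eq.~\eqref{eq:smooth}, the other clusters contribute to $T_W$ on cap $j$ a polynomial of degree at most $m$, plus a remainder of at most
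\beq
200\,m\sum_{j'\ne j}|w_{j'}|\left(\frac{8\rho}{|x_j-x_{j'}|}\right)^{m+1}.
\eeq
As $m+1\ge3$, the Schur test bounds the $\ell^2$ norm of these remainders by $Cm(8/L')^{m+1}|W|$. We fix $L'$, depending only on $\delta$, so that this is at most $\frac12e^{-C_4m}|W|$ for all $m\ge2$. Applying Eq.~\eqref{eq:local} on each cap, we then obtain
\beq
\|T_W\|^2\ge c\rho^2e^{-2C_4m}|W|^2\ge cN^{-1}e^{-2C_4m}|W|^2.
\eeq
On the other hand, $\tr\,\Hm=4N/3$ implies $\tr(W\K W\K)\le(1+4sN/3)^2|W|^2$.

There are at least $cN/m$ clusters, so these matrices form a space of dimension at least $cNm$. Given $k\le cN^2$, we may take $m=\max(2,\lceil Ck/N\rceil)$ while keeping $\rho\le1/4$. Eq.~\eqref{eq:principle} then gives Eq.~\eqref{eq:tail-lower}, and Result 2 is proved.

\section{Applications to anisotropy searches} \label{sec:applications}

\subsection{Fits in standard bases}

Suppose that one fits the amplitudes of $N_{\rm map}$ orthonormal maps, such as normalized pixels or the $(\ell_{\max}+1)^2$ lowest spherical harmonics. By the min-max principle, their Fisher matrix has an eigenvalue no larger than $\lambda_{N_{\rm map}}$. The Cram\'er-Rao bound and Eq.~\eqref{eq:tail} then imply that any unbiased estimate of the map has mean-square error
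\beq
\big\langle\|\widehat A-A\|^2\big\rangle\ge\frac{e^{cN_{\rm map}/N}}{CF_*N^2}.
\eeq
This holds for every basis, even when $N_{\rm map}\le\Np$ and the matrix is formally invertible. It is consistent with the finding of ASM that a fit of 768 pixels to 861 pairs is numerically ill-conditioned.

Neither biased estimators nor a positivity prior remove this limit. Among the maps with $1\le\ell\le\ell_{\max}$, choose the one of lowest Fisher information, and scale it so that $\max|A|=1/2$. The skies $1$ and $1+A$ are both positive and have the same monopole.

The matrix $(1+\delta_{pq})\gamma_{pq}(x)$ is positive semidefinite for each $x$. The eigenvalues $\mu$ of the matrices $S_f\K_f^{-1}\Gamma_A$ therefore satisfy $|\mu|\le1/2$. The Kullback-Leibler divergence of the data under $1+A$ from the data under isotropy is
\beq
\sum_\mu\big[\mu-\ln(1+\mu)\big]\le\sum_\mu\mu^2=A\cdot\F\cdot A\le Cn_fN^2e^{-c\ell_{\max}^2/N}.
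\eeq
By Pinsker's inequality, no analysis can reliably distinguish these two skies when the right-hand side is small. A PTA can thus detect every 50\% distortion with $\ell\le\ell_{\max}$ only if
\beq
\ell_{\max}\le C\sqrt{N\ln(N+n_f)}.
\eeq
The counting argument of ASM allowed $\ell_{\max}\sim N$. Our bound concerns what can be recovered. It does not conflict with using a higher cutoff to avoid leakage \cite{Agarwal1}.

\subsection{Shape of the principal maps}

The proof in Section \ref{sec:step} also locates the well-measured maps. For a regular array, take $j\simeq\epsilon N$ there, and add the nine harmonics with $\ell\le2$ to $U$. Let $\Pi$ be the projector on this explicit space, whose dimension is at most $(2+\epsilon)N$. Eqs.~\eqref{eq:dom} and \eqref{eq:residual} show that the unit-norm principal maps $M_k$ satisfy $\sum_k\lambda_k\|M_k-\Pi M_k\|^2\le CF_*\ln N$. With Eq.~\eqref{eq:plateau}, we find
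\beq
\sum_{k\le(2-\epsilon)N}\|M_k-\Pi M_k\|^2\le C\ln N\,\sqrt{1+sN\ln N}=o(N).
\eeq
All but $o(N)$ of these maps are therefore close to combinations of two localized patterns per pulsar and a piecewise smooth background.

\subsection{Frequentist test of isotropy}

The test of ASM fits a monopole and computes the residual $\chi^2$, which has $\Np-1$ degrees of freedom in their Gaussian approximation. A sky $A$ raises its mean by $\Delta\chi^2=A\cdot\widetilde{\F}\cdot A$, where $\widetilde{\F}\le\F$ is the Fisher matrix with the monopole projected out. Their two-sigma criterion requires $\Delta\chi^2>2\sqrt{2(\Np-1)}\simeq2N$.

Suppose instead that we keep only the first $3N$ eigenmaps of $\widetilde{\F}$. The threshold becomes $2\sqrt{6N}$, and the mean excess decreases by at most $\lambda_{3N}\|A\|^2$. By Eq.~\eqref{eq:drop}, the same criterion is met as soon as
\beq
\Delta\chi^2>2\sqrt{6N}+CF_*\frac{(\ln N)^5}N\,\|A\|^2.
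\eeq
For bounded $\|A\|$ and $F_*\le N$, the required $\Delta\chi^2$ falls from order $N$ to order $\sqrt N$, with no assumption on the shape of the anisotropy.

\section{Conclusions} \label{sec:conclusions}

We have bounded the spectrum of the PTA Fisher matrix for GWB anisotropies, for every array and at any signal strength. Although its rank is quadratic in the number of pulsars, the number of measurable principal maps is linear up to a logarithm. It is at most $(2+o(1))N$ unless the number of frequency bins reaches $N$, up to logarithmic factors. It never exceeds $CN\ln(N+n_f)$. Regular arrays attain both limits and have a step in their spectrum at index $2N$. These results turn the exponential rise of the noise seen by ASM into a general law with scale $k/N$.

Our results have three limitations. First, they are asymptotic in $N$. The factor 2 is sharp, but we have not optimized the other constants, and the proofs do not say how pronounced the step is for a present-day array. Second, $2N$ is a ceiling: we have shown that it is reached only in the range \eqref{eq:count1}, which for a strong signal requires $n_f\gg\sqrt{N\ln N}$. An array with fewer bins may measure many fewer maps. Third, we have assumed the covariance \eqref{eq:model}. It does not describe an array whose pulsar distances are known well enough to use the pulsar terms coherently. Finding the exact rate of the exponential tail, and extending the bounds to that case, are natural next steps.

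\appendix

\section{Proof of the partition lemma} \label{app:cells}

We combine quorum clustering \cite{Carmi,HarPeled} with the farthest-point ordering of Ref.~\cite{Gonzalez}. Similar decompositions underlie approximate Voronoi diagrams \cite{HarPeled,Arya}.

\emph{Centers.} Choose a smallest cap holding $n$ unmarked pulsars, mark these $n$, and repeat until fewer than $n$ remain. To the centers of these caps, add at most $C/h^2$ points such that every direction is within $h$ of one of them. We call all these points centers. Their number is $M\le N/n+C/h^2$. Let $d(x)\le h$ be the distance from $x$ to the closest center. Then
\beq
\textrm{a cap of radius }t<d(x)/2\textrm{ about }x\textrm{ holds fewer than }n\textrm{ pulsars.} \label{eq:light}
\eeq
Indeed, suppose that it holds $n$ or more. The first step that marks one of them uses a cap of radius at most $t$. The center of that cap is within $2t$ of $x$, which is a contradiction.

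For $x$ not a center, write $d=d(x)$, and let $G(x)$ be the set of centers within $100d$ of $x$. We call $x$ \emph{thin} if $G(x)$ has diameter at most $d/100$, and \emph{thick} otherwise.

\emph{Thick points.} Order the centers so that each is as far as possible from the preceding ones. Let $\tau(g)$ be the distance from the center $g$ to the preceding ones, with $\tau=\infty$ for the first. For any $t>0$, every center is within $t$ of a center with $\tau>t$.

If $x$ is thick, $G(x)$ contains two centers more than $d/100$ apart. They are within $d/400$ of two distinct centers with $\tau>d/400$. Both of these lie within $101d$ of $x$, so the later one, $g$, has $\tau(g)\le202d$. Thus $x$ belongs to
\beq
Z(g)\equiv\{x':\ |x'-g|\le40400\,\tau(g),\ \ d(x')\ge\tau(g)/202\}.
\eeq
Each nonempty $Z(g)$ is covered by at most $C$ caps of radius $\tau(g)/1000\le h$, centered at points of $Z(g)$. By Eq.~\eqref{eq:light}, the caps of twice this radius hold fewer than $n$ pulsars. The thick points, apart from finitely many, are therefore covered by $CM$ admissible rings with $t_-=0$.

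\emph{Thin points.} If $x$ is thin, the diameter of $G(x)$ is smaller than its distance to the other centers. Any two sets with this property are nested or disjoint. Hence fewer than $2M$ distinct sets $G$ occur.

Fix one such $G$ and a point $g\in G$. A thin point $x$ with $G(x)=G$ satisfies $d\le|x-g|\le2d$. Let $t_1$ and $t_2\le2h$ be the infimum and supremum of $|x-g|$ over these points. The diameter of $G$ is at most $t_1/100$, and all other centers are at least $49t_2$ from $g$.

Consider the ring $\mathcal R_G=\{x':t_1/4<|x'-g|<4t_2\}$. From a point $x'$ of this ring, the members of $G$ are at distances within 4\% of $|x'-g|$, and all other centers are more than $11|x'-g|$ away. This has two consequences. First, $G$ is the set of centers within $2d(x')$ of $x'$, so the rings $\mathcal R_G$ are pairwise disjoint. Second, $d(x')\ge0.96|x'-g|$. By Eq.~\eqref{eq:light}, any shell in $\mathcal R_G$ whose radii have ratio 2 then holds at most $Cn$ pulsars.

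The thin points associated with $G$ lie in the shells
\beq
2^{-i-1}t_2<|x-g|\le2^{-i}t_2,\qquad i\ge0,\quad2^{-i}t_2\ge t_1.
\eeq
These shells, and one more on either side, are contained in $\mathcal R_G$. Starting from the outside, merge consecutive shells into a ring, and begin a new ring as soon as the current one holds at least $n$ pulsars. If $t_1=0$, the last ring contains infinitely many shells and has $t_-=0$.

Each ring, together with its adjacent shells, holds at most $Cn$ pulsars, so it is admissible. For each $G$, every ring but the last holds at least $n$ pulsars. Since the $\mathcal R_G$ are disjoint, there are at most $2M+N/n$ such rings in total.

Finally, we assign each point of the sky to the first admissible ring that contains it. This defines the cells and proves the lemma.

\end{document}
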